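\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage[left=1.3in,right=1.3in]{geometry}

\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bs}{\boldsymbol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{One-skeleta of general Bruhat interval polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a lower Bruhat interval in the symmetric group, Gaetz proved that the 1-skeleton poset of the \emph{Bruhat interval polytope} is a lattice, and that the top vertex decides whether the polytope is simple. We extend the lattice property to all intervals in the symmetric group whose polytope is simple at one end, answering a question of Gaetz, and to lower intervals in all finite Coxeter groups. For an arbitrary interval in an arbitrary Weyl group, we bound every vertex degree sharply in terms of the degrees at the two ends. This proves a conjecture of Lee--Masuda--Park on the smoothness of generic torus orbit closures in Richardson varieties.
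\end{abstract}
\maketitle

\section{Introduction}

\subsection{Bruhat interval polytopes}
Let $W$ be a finite Coxeter group with Bruhat order $\preceq$, let $\rho$ be half the sum of the positive roots, and put $\bs{u}=-u\rho$ for $u\in W$. The \emph{Bruhat interval polytope} of an interval $[v,w]$ is
\[
Q_{v,w}\coloneqq\conv(\{\bs{u}\mid v\preceq u\preceq w\}).
\]
For $W=S_n$ the vector $\bs u$ is $(u^{-1}(1),\ldots,u^{-1}(n))$ up to a fixed translation, and we recover the polytopes of Kodama and Williams \cite{KW}. Other groups were treated in \cite{TW,CDM}. For a Weyl group, $Q_{v,w}$ is the moment polytope of the \emph{Richardson variety} $X_{v,w}$.

\subsection{The 1-skeleton of $Q_{v,w}$ as a lattice}

\begin{defin}
The \emph{1-skeleton poset} $P_{v,w}$ is the partial order on $[v,w]$ obtained by directing each edge of $Q_{v,w}$ toward its endpoint of greater Coxeter length.
\end{defin}

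The poset $P_{e,w_0}$ is the right weak order. Gaetz \cite[Thm.~4.5]{Gaetz} proved that $P_{e,w}$ is a lattice for every $w\in S_n$. He also observed that $P_{12435,35142}$ is not a lattice, and raised the question of whether his results survive under the sole assumption that $Q_{v,w}$ is simple at $\bs v$ \cite[\S1.3.3]{Gaetz}. This assumption is automatic when $v=e$. Our first main theorem settles the lattice half of the question and also carries Gaetz's theorem to all types.

\begin{introthm}[Proven as Theorems~\ref{thm:lattice-A} and~\ref{thm:lattice-lower}]
\label{thm:intro-lattice}
The poset $P_{v,w}$ is a lattice in each of the following cases:
\begin{itemize}
\item[\normalfont(i)] $W=S_n$, and $Q_{v,w}$ is simple at $\bs v$ or at $\bs w$;
\item[\normalfont(ii)] $W$ is any finite Coxeter group, and $v=e$ or $w=w_0$.
\end{itemize}
\end{introthm}

\subsubsection{Quotients of weak order}
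In \cite{Gaetz} the normal fan is shown to exhibit $P_{e,w}$ as a join-semilattice quotient of weak order. We prove (ii) by giving a uniform argument for this. Part (i) needs a different approach, since the quotient map fails to preserve joins already for $[213,321]$. We use instead a criterion, Theorem~\ref{thm:criterion}, which detects the lattice property on 3-dimensional faces. Its proof adapts the method of Garside \cite{Garside} and Dehornoy \cite{Dehornoy} for positive presentations of monoids.

\subsubsection{Directionally simple polytopes}
The criterion applies to \emph{directionally simple} polytopes (Definition~\ref{def:ds}). For $w\in S_n$, the polytope $Q_{e,w}$ is known to be one \cite{LMPS,Gaetz}. Theorem~\ref{thm:ds} shows that, in $S_n$, the polytope $Q_{v,w}$ is directionally simple exactly when it is simple at $\bs v$. The results of Gaetz and Hersh \cite{GH} on the higher connectivity of flip graphs therefore apply to all of these polytopes.

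Intervals which are lattices under Bruhat order itself have recently been studied in \cite{GKS,BGS,GG}. That is a different condition: it fails for $S_3$, for example.

\subsection{Vertex degrees and generic torus orbit closures}
Write $\deg(\bs u)$ for the number of edges of $Q_{v,w}$ at $\bs u$. For $W=S_n$, let $Y_{v,w}$ be a \emph{generic} torus orbit closure in $X_{v,w}$, meaning one that contains all of its fixed points. Lee, Masuda, and Park conjectured \cite[Conj.~5.4]{LMP-survey} that $Y_{v,w}$ is smooth if it is smooth at the fixed points indexed by $v$ and $w$; equivalently, that $Q_{v,w}$ is simple if it is simple at $\bs v$ and $\bs w$. They proved this when $\dim Q_{v,w}=\ell(w)-\ell(v)$ \cite[Prop.~5.10]{LMP-toric}. The case $v=e$, conjectured in \cite{LM}, is the second main theorem of \cite{Gaetz}. We prove a quantitative form of the full conjecture, in every Lie type.

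\begin{introthm}[Proven as Theorem~\ref{thm:degree} and Corollary~\ref{cor:simple}]
\label{thm:intro-degree}
Let $W$ be a Weyl group and let $v\preceq u\preceq w$. Then
\[
\deg(\bs u)\leq\deg(\bs v)+\deg(\bs w)-\dim Q_{v,w}.
\]
In particular, $Q_{v,w}$ is simple if and only if it is simple at $\bs v$ and at $\bs w$.
\end{introthm}

If $Q_{v,w}$ is simple at $\bs v$, the bound reads $\deg(\bs u)\leq\deg(\bs w)$, which settles the other half of Gaetz's question. The proof places the rank of the divisor class group of $X_{v,w}$ between the two sides of the inequality. It thereby gives a geometric reason, as requested in \cite[\S1.3.1]{Gaetz}, for the link between simplicity of $Q_{e,w}$ and factoriality of the Schubert variety.

We leave open whether Theorem~\ref{thm:intro-lattice}(i) holds in other types, whether Theorem~\ref{thm:intro-degree} holds for $H_3$ and $H_4$, and whether the monotonicity of degrees in \cite[Thm.~6.1]{Gaetz} extends to our setting.

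\subsection{Outline}
Section~\ref{sec:background} collects the facts we need about $Q_{v,w}$. Section~\ref{sec:graphs} encodes the faces through a vertex by a directed graph when $W=S_n$, and Section~\ref{sec:ds} uses these graphs to establish directional simplicity. Theorem~\ref{thm:intro-lattice} is proven in Section~\ref{sec:lattice}. Section~\ref{sec:degree}, which depends only on Section~\ref{sec:background}, contains the proof of Theorem~\ref{thm:intro-degree}.

\section{Background on Bruhat intervals and their polytopes}
\label{sec:background}

Standard facts about Coxeter groups can be found in \cite{BB}. We write $S$ for the simple reflections, $\alpha_s$ for the simple roots, $\Phi^\pm$ for the positive and negative roots, $s_\gamma$ for the reflection in a root $\gamma$, and $C$ for the open fundamental chamber. The right weak order is $\leq_R$, with join $\vee$.

\begin{theorem}[\cite{KW,TW} for $S_n$; \cite{CDM} in general]
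\label{thm:faces}
Let $v\preceq w$ in a finite Coxeter group.
\begin{itemize}
\item[\normalfont(i)] Each face of $Q_{v,w}$ equals $Q_{x,z}$ for a subinterval $[x,z]$. In particular, edges are Bruhat covers.
\item[\normalfont(ii)] For each $y\in W$ there is an element $\mu(y)\in[v,w]$ such that $y^{-1}\mu(y)\preceq y^{-1}u$ for all $u\in[v,w]$.
\end{itemize}
\end{theorem}

By (i), the directed 1-skeleton is the Hasse diagram of $P_{v,w}$. Its edges point along positive roots, so the orientation is the one induced by the cost vector $\rho$. By (ii), the normal cone at $\bs u$ is the union of the closed chambers $-y\overline C$ with $\mu(y)=u$. This remains true if $\rho$ is replaced by any other vector of $C$ in the definition of $Q_{v,w}$, so such a replacement does not change the face structure.

The map $u\mapsto uw_0$ reverses Bruhat order and negates $\bs u$. Hence $P_{ww_0,vw_0}$ is dual to $P_{v,w}$, and statements about $\bs v$ have counterparts about $\bs w$.

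The next fact goes back to Dyer \cite{Dyer}; we include a short proof.

\begin{prop}
\label{prop:atoms}
The neighbors of $\bs v$ in $Q_{v,w}$ are exactly the atoms of $[v,w]$, and the neighbors of $\bs w$ are exactly the coatoms.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:faces}(i) and duality, it is enough to show that each coatom $m=s_\gamma w$, with $\gamma\in\Phi^+$, is a neighbor of $\bs w$. Let $N(x)=\Phi^+\cap x\Phi^-$. A reduced word for $m$ arises from one for $w$ by deleting a letter, so $N(w)\setminus\{\gamma\}\subseteq N(m)\cup s_\gamma N(m)$. The vectors $\rho$ and $-m\rho$ are positive on $N(m)$ and have opposite signs on $\gamma$. Some convex combination $\xi$ of them is thus fixed by $s_\gamma$, and so is positive on $N(w)\setminus\{\gamma\}$. All edges leaving $\bs w$ point along $-N(w)$. Hence the face maximizing $\xi$ has dimension at most one, and it contains $\bs w$ and $\bs m$.
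\end{proof}

So $Q_{v,w}$ is simple at $\bs v$ exactly when the vectors $\bs a-\bs v$, for atoms $a$, are linearly independent. This property passes to $Q_{v,z}$ for every $z\in[v,w]$.

Finally, an interval $[m,a]$ of length two has four elements, and \emph{the four corresponding points are coplanar}. Indeed, along either maximal chain the two roots span the orthogonal complement of the fixed space of $am^{-1}$.

\section{The graphs $\Gamma_{v,w}(u)$}
\label{sec:graphs}

In this section and the next, $W=S_n$. The following graphs were introduced for $v=e$ by Lee and Masuda \cite{LM}, and their behavior along an edge was studied in that case in \cite[\S3]{Gaetz}.

\begin{defin}
For $u\in[v,w]$, the directed graph $\Gamma(u)=\Gamma_{v,w}(u)$ on $\{1,\ldots,n\}$ has an arc $a\to b$ whenever $a$ precedes $b$ in the one-line notation of $u$ and $(ab)u$ is a neighbor of $u$ in $Q_{v,w}$. The arc is \emph{upward} if $a<b$ and \emph{downward} if $a>b$.
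\end{defin}

\subsection{Basic properties}
We identify the arc $a\to b$ with its edge, which leaves $\bs u$ in the direction $\varepsilon_a-\varepsilon_b$, where the $\varepsilon_i$ are the standard basis vectors. We write $a\dashrightarrow b$ for a directed path, possibly of length zero. A \emph{cycle} is a cycle of the underlying undirected graph together with a direction of travel, so that each of its arcs is \emph{forward} or \emph{backward}.

The edge directions at $\bs u$ are the extreme rays of a pointed cone. Therefore each cycle has at least two forward and at least two backward arcs. In particular, the ends of an arc are never joined by a longer directed path.

For a set $A$ of arcs, let $\overline A$ be the set of arcs in the smallest face containing $\bs u$ and $A$. Call $A$ \emph{closed} if $\overline A=A$. The following is the usual description of the faces of a cone spanned by roots of $S_n$; compare \cite[Thm.~4.19]{TW}.

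\begin{prop}
\label{prop:closure}
If a closed walk takes backward steps only along arcs of $A$, then all of its arcs lie in $\overline A$. Conversely, each arc of $\overline A\setminus A$ is a forward arc of a cycle whose backward arcs lie in $A$.
\end{prop}
\begin{proof}
Along a closed walk, the vectors $\varepsilon_a-\varepsilon_b$ of the forward arcs have the same sum as those of the backward arcs. This gives the first claim. For the second, allow the arcs of $A$ to be traversed in both directions. Choose $\xi\in\R^n$ constant on the strongly connected components of the resulting graph and strictly increasing along arcs between different components. The face maximizing $\xi$ contains $\bs u$, and its arcs are those inside components. So an arc of $\overline A\setminus A$ lies inside a component, and a shortest path from its head to its tail completes the cycle.
\end{proof}

Since an arc $a\to b$ is a Bruhat cover, no entry of $u$ lies strictly between $a$ and $b$ in both position and value. This has an immediate consequence.

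\begin{lemma}
\label{lem:heads}
Let $a\to c$ and $b\to c$ be arcs with $a<b$. If both are upward, then $b$ precedes $a$. If both are downward, then $a$ precedes $b$.
\end{lemma}

\subsection{Moving down an edge}
Let $f=(d\to c)$ be a downward arc of $\Gamma(u)$ and let $m=(cd)u$. The same edge appears in $\Gamma(m)$ as the upward arc $f'=(c\to d)$.

\begin{lemma}
\label{lem:move}
Let $j=(p\to q)$ be an arc of $\Gamma(u)$ other than $f$.
\begin{itemize}
\item[\normalfont(i)] If $\{j,f\}$ is not closed, then there are vertex-disjoint paths $p\dashrightarrow c$ and $d\dashrightarrow q$.
\item[\normalfont(ii)] If $\{j,f\}$ is closed, then it spans a 2-face. The arcs of this face at $m$ are $f'$ and an arc $j'$ which becomes equal to $j$ when $c$ and $d$ are identified.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), Proposition~\ref{prop:closure} gives a cycle whose backward arcs lie in $\{j,f\}$. Both must occur, and deleting them leaves the two paths. In (ii), the sides of the polygon on either side of $f$ have positively proportional directions modulo $\varepsilon_c-\varepsilon_d$.
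\end{proof}

\section{Directionally simple polytopes}
\label{sec:ds}

\begin{defin}[\cite{Gaetz}]
\label{def:ds}
A polytope whose edges are directed by a generic cost vector is \emph{directionally simple} if, at each vertex, every set of outgoing edges is the full set of edges at that vertex of some face.
\end{defin}

\begin{theorem}
\label{thm:ds}
Let $v\preceq w$ in $S_n$. Then $Q_{v,w}$ is directionally simple if and only if it is simple at $\bs v$.
\end{theorem}
\begin{proof}
All edges at $\bs v$ are outgoing, so the condition is necessary. For sufficiency we must show that every set of upward arcs of $\Gamma(u)$ is closed. We fix $v$ and induct on $\ell(u)$, treating at once all $w\succeq u$ for which $Q_{v,w}$ is simple at $\bs v$. The case $u=v$ is the hypothesis.

Let $u\neq v$, and suppose that $A$ is an inclusion-minimal non-closed set of upward arcs. The backward arcs of a cycle never form a closed set. Hence any cycle whose backward arcs lie in $A$ has exactly $A$ as its set of backward arcs.

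\smallskip
\emph{Case 1: $\overline A$ contains a downward arc $f=(d\to c)$.} Choose a cycle $Z$ in which $f$ is forward and $A$ is the set of backward arcs. Let $j=(p\to q)\in A$. Then $Z$ consists of $f$, a segment $Z_1$ from $c$ to $q$, the arc $j$ taken backward, and a segment $Z_2$ from $p$ to $d$. The segments are vertex-disjoint, so $c\neq p$ and $d\neq q$.

We claim that $\{j,f\}$ is closed. If not, Lemma~\ref{lem:move}(i) gives disjoint paths $p\dashrightarrow c$ and $d\dashrightarrow q$, so $p,q,c,d$ are distinct. Each $Z_i$ has a backward arc, since otherwise $p\dashrightarrow c\dashrightarrow q$ or $p\dashrightarrow d\dashrightarrow q$ would join the ends of $j$. Thus $j$ and the backward arcs of $Z_1$ form a proper subset of $A$, which is closed by minimality. Apply Proposition~\ref{prop:closure} to this subset and to the closed walk formed by $Z_1$, $j$, and $p\dashrightarrow c$. It shows that all arcs of $Z_1$ are backward, so $q\dashrightarrow c$. In the same way $d\dashrightarrow p$. Now $d\dashrightarrow p\to q\dashrightarrow c$ joins the ends of $f$, which is impossible. This proves the claim.

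Let $m=(cd)u$. Each $j\in A$ now gives an arc $j'$ of $\Gamma(m)$, and $j'$ is upward. Indeed, either $j$ is disjoint from $f$ and $j'=j$, or $p=d$ and $c<d<q$, or $q=c$ and $p<c<d$. By induction, $f'$ and the arcs $j'$ are the arcs at $m$ of a face, necessarily of the form $Q_{m,z}$. This face contains the 2-faces spanned by the pairs $\{j,f\}$. So it contains $A$, and therefore all arcs of $Z$.

Let $g\neq f$ be another forward arc of $Z$. As $u$ is an atom of $[m,z]$, the arc $g$ leads to an element $a$ covering $u$. The other middle element of $[m,a]$ is an atom of $[m,z]$, so by Proposition~\ref{prop:atoms} it is reached from $m$ along some $j'$. By coplanarity, $\bs a$ lies in the 2-face spanned by $j$ and $f$. Hence $g=j$. This is a contradiction, because $j$ is backward in $Z$.

\smallskip
\emph{Case 2: all arcs of $\overline A$ are upward.} The face spanned by $A$ is then $Q_{u,z}$ for some $z$. It is also a face of $Q_{v,z}$, so we may replace $w$ by $z$. After this replacement, $\overline A$ is the set of all upward arcs of $\Gamma(u)$.

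The set $\overline A$ is a union of cycles with backward arcs $A$. Fix one such cycle $Z$, and let $L$ be the set of endpoints of arcs of $\overline A$. Any directed path between elements of $L$ extends to a closed walk with backward steps only in $A$. By Proposition~\ref{prop:closure},
\begin{equation}
\label{eq:L}
\text{a directed path between elements of $L$ uses only upward arcs.}
\end{equation}
We will find a downward arc $d\to c$ such that $\Gamma(m)$, for $m=(cd)u$, has a cycle with at most one downward arc. This contradicts the induction hypothesis: in one of its two directions, that cycle has only upward arcs as backward arcs.

Since $u\neq v$, a downward arc exists. Suppose first that no arc has exactly one end in $L$. Then any downward arc lies in a different connected component from $Z$, and by Lemma~\ref{lem:move} the cycle $Z$ reappears in $\Gamma(m)$, as required.

Conjugation by $w_0$ relabels $i$ as $n+1-i$, reverses all arcs, and preserves which arcs are upward. So we may now assume that some arc leaves $L$. Among the elements outside $L$ that can be reached from $L$, let $c$ be leftmost in $u$. A directed path from $L$ to $c$ then stays in $L$ until its last arc, which is downward. Let $d$ be the largest element of $L$ for which $f=(d\to c)$ is an arc.

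We claim that $\{j,f\}$ is closed for each arc $j=(p\to q)$ of $Z$. Otherwise there are disjoint paths $p\dashrightarrow d_0\to c$ and $d\dashrightarrow q$ with $d_0\in L$. We have $d_0<d$ by the choice of $d$, so $d_0$ precedes $d$ by Lemma~\ref{lem:heads}. By \eqref{eq:L}, the sequence $p,d_0,d,q$ weakly increases in both position and value. Since $j$ is a Bruhat cover, $d_0=p$ and $d=q$. But then $d_0\to d\to c$ joins the ends of the arc $d_0\to c$. This proves the claim.

Because $c\notin L$, the arcs $j'$ for $j\in Z$ form a cycle of $\Gamma(m)$, after inserting the upward arc $f'$ if necessary. An arc $j'$ can be downward only if $j=(p\to d)$ and $j'=(p\to c)$. Suppose this happens for two values $p_1<p_2$. Then Lemma~\ref{lem:heads} puts $p_2$ before $p_1$ in $u$, and $p_1$ before $p_2$ in $m$, although these entries have not moved. So the cycle has at most one downward arc.
\end{proof}

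\section{The lattice property}
\label{sec:lattice}

\subsection{Lower intervals in all types}

\begin{theorem}
\label{thm:lattice-lower}
For every finite Coxeter group, the posets $P_{e,w}$ and $P_{v,w_0}$ are lattices.
\end{theorem}

Let $\mu:W\to[e,w]$ be the map of Theorem~\ref{thm:faces}(ii). We first examine it on cosets of rank two. The computation is a form of the fact that faces of Demazure polytopes are Demazure polytopes for Levi subgroups; see \cite{BJK}.

\begin{lemma}
\label{lem:rank-two}
Let $J=\{s,t\}\subseteq S$ with $s\neq t$, let $w_J$ be the longest element of $W_J=\langle s,t\rangle$, and let $y$ be shortest in $yW_J$. If $\mu(y)=\mu(ys)$, then $\mu$ is constant on the weak order interval $[yt,yw_J]_R$.
\end{lemma}
\begin{proof}
For $r\in S$, let $x\triangleleft r$ be the shorter of $x$ and $xr$, and extend this operation to words letter by letter. Fix a reduced word $\mathsf w$ for $w$. The lifting property says that $x\mapsto x\triangleleft r$ preserves Bruhat order. With the subword property, this shows that $x\triangleleft\mathsf w$ is the minimum of $x[e,w]$. Thus $\mu(x)=x(x^{-1}\triangleleft\mathsf w)$.

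Suppose $z$ is shortest in $W_Jz$. By Deodhar's lemma \cite[Lem.~2.1.2]{GP}, either $zr$ is shortest in $W_Jzr$, or $zr=r'z$ with $r'\in J$. Accordingly, either $(hz)\triangleleft r=h(z\triangleleft r)$ for all $h\in W_J$, or $(hz)\triangleleft r=(h\triangleleft r')z$ for all $h\in W_J$. Starting from $y^{-1}$ and reading $\mathsf w$, we obtain an element $z$ and a word $\mathsf r$ in $J$ such that
\[
\mu(yg)=yg\,(g^{-1}\triangleleft\mathsf r)\,z\qquad\text{for all }g\in W_J.
\]
The hypothesis becomes $s\triangleleft\mathsf r=s$, so $s$ does not occur in $\mathsf r$. For all $g\geq_R t$ in $W_J$, we then have $\mu(yg)=yz$ if $\mathsf r$ is empty, and $\mu(yg)=ytz$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice-lower}]
By duality it suffices to treat $P_{e,w}$. We claim that $\mu(y)=\mu(y')$ implies $\mu(x\vee y)=\mu(x\vee y')$ for all $x$. The fibers of $\mu$ correspond to convex unions of chambers, so we may assume that $y'=ys>_Ry$. We argue by descending induction on $\ell(y)$.

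Replacing $x$ by $x\vee y$, assume $x\geq_Ry$. The claim is clear if $x=y$ or $x\geq_Rys$. Otherwise $x\geq_Ryt>_Ry$ for some $t\neq s$. Then $y$ is shortest in $yW_J$ for $J=\{s,t\}$, and $ys\vee yt=yw_J$. By Lemma~\ref{lem:rank-two}, the induction hypothesis applies to each cover in a chain from $yt$ to $yw_J$. Hence
\[
\mu(x)=\mu(x\vee yt)=\mu(x\vee yw_J)=\mu(x\vee ys).
\]

By the claim, $[e,w]$ is a join-semilattice quotient of weak order. It is finite and has a minimum, so it is a lattice. Its order is generated by the relations $\mu(y)<\mu(ys)$, where $y<_Rys$ and $\mu(y)\neq\mu(ys)$. These are precisely the pairs whose normal cones share a wall, that is, the edges of $Q_{e,w}$. Such an edge is parallel to the positive root $y\alpha_s$. The vector $-ys\rho$ is positive on this root and is maximized at $\mu(ys)$, so the edge is directed toward $\mu(ys)$. The quotient is therefore $P_{e,w}$.
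\end{proof}

\subsection{A criterion on 3-faces}
In this subsection $Q$ is any polytope with edges directed by a generic cost vector, and all paths are directed edge paths.

\begin{defin}
A 3-face $F$ is \emph{good} if, for any two distinct 2-faces of $F$ containing its source, the sink of $F$ is the only vertex that can be reached from both of their sinks by paths in $F$.
\end{defin}

\begin{theorem}
\label{thm:criterion}
Suppose that $Q$ is directionally simple, that paths with the same endpoints have the same length, and that all 3-faces are good. Then the 1-skeleton poset of $Q$ is a lattice.
\end{theorem}

The proof takes two lemmas. A \emph{flip} replaces a subpath running from the source to the sink of a 2-face along one side by the other side. Write $\sim$ for the equivalence relation generated by flips; it is compatible with concatenation. The first lemma is standard.

\begin{lemma}
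\label{lem:flips}
Two paths in a face $F$ with the same endpoints are equivalent if they start at the source of $F$ or end at the sink of $F$.
\end{lemma}
\begin{proof}
By symmetry, consider paths from the source to a vertex $x$, and induct on the cost of $x$. Paths with the same last edge are equivalent by induction. If two edges entering $x$ span a 2-face, then a flip across it relates their two classes. Finally, the edges entering $x$ are the vertices of the vertex figure of $F$ at $x$ that lie in an open half-space, and these induce a connected subgraph of that polytope.
\end{proof}

Now assume the hypotheses of Theorem~\ref{thm:criterion}. Distinct edges $ua$ and $ub$ leaving a vertex $u$ span a 2-face $F_{ab}$. Let $\theta_{ab}$ be the path in $F_{ab}$ from $a$ to its sink, and let $\theta_{aa}$ be the trivial path. The next lemma is the analogue of Garside's Theorem~H \cite{Garside}, with goodness in the role of the cube condition of \cite{Dehornoy}.

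\begin{lemma}
\label{lem:garside}
If $(ua)\pi\sim(ub)\pi'$, then
\begin{equation}
\label{eq:H}
\pi\sim\theta_{ab}\sigma\quad\text{and}\quad\pi'\sim\theta_{ba}\sigma\quad\text{for some path }\sigma.
\end{equation}
In particular, a common initial segment of equivalent paths may be cancelled.
\end{lemma}
\begin{proof}
We induct on the length $k$ of $(ua)\pi$. The induction hypothesis has the following consequence.
\begin{itemize}
\item[($*$)] If $\alpha\tau\sim\beta\tau'$ have length less than $k$, and $\alpha,\beta$ lie in a face $F$, then $\tau\sim\alpha'\sigma$ and $\tau'\sim\beta'\sigma$ for some path $\sigma$ and some paths $\alpha',\beta'$ in $F$.
\end{itemize}
We prove ($*$) by induction on the length of $\alpha\tau$. It is clear if $\alpha$ or $\beta$ is trivial. Otherwise let $\alpha_1,\beta_1$ be what remains of $\alpha,\beta$ after their first edges. By \eqref{eq:H} we have $\alpha_1\tau\sim\theta\sigma_0$ and $\beta_1\tau'\sim\theta'\sigma_0$, with $\theta,\theta'$ in $F$. Applying ($*$) to the first relation gives $\tau\sim\alpha_2\sigma_1$ and $\sigma_0\sim\eta\sigma_1$. Applying it to $\beta_1\tau'\sim(\theta'\eta)\sigma_1$ gives $\tau'\sim\beta'\sigma$ and $\sigma_1\sim\eta'\sigma$. Here $\alpha_2,\eta,\beta',\eta'$ lie in $F$, so we may take $\alpha'=\alpha_2\eta'$.

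Property \eqref{eq:H} holds for paths that are equal or differ by one flip. It remains to show that it is transitive on paths of length $k$. Suppose it holds for $(ua)\pi$ and $(uc)\pi''$, and also for $(uc)\pi''$ and $(ub)\pi'$:
\[
\pi\sim\theta_{ac}\tau,\qquad\theta_{ca}\tau\sim\pi''\sim\theta_{cb}\tau',\qquad\pi'\sim\theta_{bc}\tau'.
\]
If $c\in\{a,b\}$, then \eqref{eq:H} is immediate. If $a=b$, then cancellation in length $k-1$ gives $\tau\sim\tau'$, so $\pi\sim\pi'$.

Otherwise the three edges span a 3-face $F$ with source $u$. By ($*$) we have $\tau\sim\alpha'\sigma$ and $\tau'\sim\beta'\sigma$, where $\alpha'$ and $\beta'$ run in $F$ from the sinks of $F_{ac}$ and $F_{bc}$ to a common vertex. As $F$ is good, this vertex is its sink. Let $\eta$ be a path in $F$ from the sink of $F_{ab}$ to the sink of $F$. Lemma~\ref{lem:flips} gives $\theta_{ac}\alpha'\sim\theta_{ab}\eta$ and $\theta_{bc}\beta'\sim\theta_{ba}\eta$. So \eqref{eq:H} holds with the path $\eta\sigma$.
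\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Any two paths with the same endpoints are equivalent: prefix both by one path from the source of $Q$, apply Lemma~\ref{lem:flips}, and cancel. Now let distinct elements $a,b$ cover $u$, and let $x\geq a,b$. There are paths from $u$ to $x$ through $a$ and through $b$, so by \eqref{eq:H} the sink of $F_{ab}$ lies below $x$. This sink is therefore the join of $a$ and $b$. A finite bounded poset in which any two upper covers of an element have a join is a lattice \cite[Lem.~2.1]{BEZ}.
\end{proof}

\subsection{Intervals in $S_n$}

\begin{prop}
\label{prop:good}
Let $x\preceq z$ in $S_n$. If $F=Q_{x,z}$ is 3-dimensional and simple at $\bs x$, then it is good.
\end{prop}
\begin{proof}
The reflections in the roots parallel to $F$ generate a group $W'$ isomorphic to $S_4$, $S_3\times S_2$, or $S_2^3$, which permutes values within certain blocks. We have $[x,z]\subseteq W'x$. Recording the relative order within each block identifies $W'x$ with $W'$, and a transposition of $W'$ raises length on one side exactly when it does so on the other. Hence $[x,z]$ is identified with a Bruhat interval of $W'$. Up to translation, $F$ is the polytope of this interval formed using some vector of the fundamental chamber. By the remarks after Theorem~\ref{thm:faces}, we may work in $W'$.

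A vertex above the sinks of two 2-faces at $\bs x$ is above all three atoms. Gaetz and Hersh \cite[Thm.~3.5]{GH} show that, if the 1-skeleton of a directionally simple polytope is the Hasse diagram of a lattice, then the join of a set of upper covers of a vertex is the sink of the face they span. By Theorem~\ref{thm:ds}, it follows that $F$ is good whenever $P_{x,z}$ is a lattice. This covers reducible $W'$, where $P_{x,z}$ is the product of a chain and the poset of a polygon. By Theorem~\ref{thm:lattice-lower}, it also covers $x=e$ and $z=w_0$ in $S_4$. An element above three atoms has length at least $\ell(x)+3$, so $F$ is good when $\ell(z)-\ell(x)=3$ as well.

We are left with $W'=S_4$, $\ell(x)=1$, and $z\in\{3421,4231,4312\}$. For $x=1324$ there are four atoms, $1342$, $1423$, $2314$, and $3124$, so this case is excluded. Up to conjugation by $w_0$ we thus have $x=2134$, with atoms $3124$, $2314$, and $2143$. The three 2-faces at $\bs x$ are cut out by the conditions below, and have the following sinks.
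\[
\begin{array}{c|ccc}
z & u(4)=4 & u(2)=1 & u(1)=2\\ \hline
3421 & 3214 & 3142 & 2431\\
4231 & 3214 & 4132 & 2431\\
4312 & 3214 & 4132 & 2413
\end{array}
\]
Suppose $y\neq z$ lies above two of these sinks in $P_{x,z}$. Then $\ell(y)=4$. Each sink lies above only two atoms, and so differs from $y$. Hence both sinks have length $3$ and are neighbors of $y$.

For $z=4231$ only one sink has length $3$. For $z=3421$ the sinks are $3214$ and $3142$, so $y\in\{3241,3412\}$. All of these lie in the hexagonal face $u(1)=3$ of the permutohedron. An edge of $F$ between two vertices of this hexagon must be a side of it. But the only common neighbor of the two sinks in the hexagon is $3124$, a contradiction. For $z=4312$ the sinks are $3214$ and $2413$, so $y\in\{3412,4213\}$. The same argument applies to the hexagon $u(3)=1$, in which their only common neighbor is $2314$.
\end{proof}

\begin{theorem}
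\label{thm:lattice-A}
Let $v\preceq w$ in $S_n$. If $Q_{v,w}$ is simple at $\bs v$ or at $\bs w$, then $P_{v,w}$ is a lattice.
\end{theorem}
\begin{proof}
By duality, assume simplicity at $\bs v$. Then $Q_{v,w}$ is directionally simple by Theorem~\ref{thm:ds}, so each face is simple at its source. By Theorem~\ref{thm:faces}(i) and Proposition~\ref{prop:good}, all 3-faces are good. Each edge raises length by one, so Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Vertex degrees}
\label{sec:degree}

In this section $W$ is the Weyl group of a simply connected complex semisimple group $G$, with opposite Borel subgroups $B,B^-$ and maximal torus $T=B\cap B^-$.

\begin{theorem}
\label{thm:degree}
For all $u\in[v,w]$ we have
\[
\deg(\bs u)\leq\rk\Cl(X_{v,w})\leq\deg(\bs v)+\deg(\bs w)-\dim Q_{v,w},
\]
where $\Cl$ denotes the divisor class group.
\end{theorem}

\begin{cor}[Resolves Conjecture 5.4 of \cite{LMP-survey}]
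\label{cor:simple}
The polytope $Q_{v,w}$ is simple if and only if it is simple at $\bs v$ and $\bs w$. For $W=S_n$, the variety $Y_{v,w}$ is smooth if and only if it is smooth at $vB$ and $wB$.
\end{cor}
\begin{proof}
If both ends are simple, Theorem~\ref{thm:degree} gives $\deg(\bs u)\leq\dim Q_{v,w}$ for all $u$. For $S_n$, the variety $Y_{v,w}$ is the toric variety of the normal fan of $Q_{v,w}$, and is smooth at $uB$ exactly when $\bs u$ is a simple vertex; see \cite{LMP-survey}.
\end{proof}

\begin{ex}
The bound can be attained at a vertex whose degree exceeds those of both ends. For $v=12346587$ and $w=34128765$, the polytope is $Q_{1234,3412}\times Q_{2143,4321}$, of dimension $6$. Proposition~\ref{prop:atoms}, applied to each factor, gives $\deg(\bs v)=\deg(\bs w)=7$, while $u=34126587$ has degree $8$.
\end{ex}

\subsection{Edges and divisors}
For a dominant weight $\lambda$, map $G/B$ to the projectivization of the irreducible representation $V_\lambda$. The coordinate of weight $u\lambda$ pulls back to a section $\Delta_{u,\lambda}$ of a line bundle. It has no zeros on the chart $\Omega_u=uB^-B/B$, and $\Omega_u=\{\Delta_{u,\rho}\neq0\}$. This chart is an affine space with coordinates $x_\gamma$, for $\gamma\in u\Phi^-$, satisfying $x_\gamma(ty)=\gamma(t)x_\gamma(y)$ for $t\in T$. Its only $T$-fixed point is $uB$.

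Let $X\subseteq G/B$ be any normal, irreducible, $T$-stable closed subvariety, and let $Q_X=\conv(\{\bs z\mid zB\in X\})$. Adjacent vertices of $Q_X$ differ by a reflection \cite{GS}. For $uB\in X$, the set $X\setminus\Omega_u$ is the zero locus of $\Delta_{u,\rho}$, so its irreducible components are prime divisors.

\begin{lemma}
\label{lem:order}
Let $u$ and $u'=us_\beta$, with $\beta\in\Phi^+$, be adjacent in $Q_X$. Let $D$ be a component of $X\setminus\Omega_u$ containing $u'B$. Then there is an integer $k>0$ such that
\[
\ord_D(\Delta_{u,\lambda})=k\langle\lambda,\beta^\vee\rangle\qquad\text{for all dominant }\lambda.
\]
\end{lemma}
\begin{proof}
The normal cone of the edge spans the hyperplane $(u\beta)^\perp$. So there is a cocharacter $\nu$, orthogonal to no roots except $\pm u\beta$, such that $\langle z\rho,\nu\rangle$ attains its minimum over the fixed points $zB\in X$ at $u$ and $u'$.

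Let $y\in X\cap\Omega_{u'}$, viewed in $\mathbb P(V_\rho)$, and consider the convex hull of the weights occurring in $y$. Each of its vertices is the weight of a fixed point in $\overline{Ty}\subseteq X$. Hence $u'\rho$, which occurs in $y$, minimizes $\nu$ among these weights. It follows that $\lim_{t\to0}\nu(t)y$ lies in $\Omega_{u'}$. So the coordinates $x_\gamma$ of $\Omega_{u'}$ with $\langle\gamma,\nu\rangle<0$ vanish on $X\cap\Omega_{u'}$.

The regular function $\Delta_{u,\lambda}/\Delta_{u',\lambda}$ on $\Omega_{u'}$ is scaled by the character $u\lambda-u'\lambda=\langle\lambda,\beta^\vee\rangle u\beta$, which is orthogonal to $\nu$. Among the remaining coordinates, only $x_{u\beta}$ has weight orthogonal to $\nu$, and all others have positive weight. Therefore
\[
\Delta_{u,\lambda}/\Delta_{u',\lambda}=c_\lambda\,x_{u\beta}^{\langle\lambda,\beta^\vee\rangle}\qquad\text{on }X\cap\Omega_{u'}.
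\]
The constant $c_\lambda$ is nonzero because $X$ is irreducible and contains $uB$. Take $k=\ord_D(x_{u\beta})$. The case $\lambda=\rho$ shows that $k>0$.
\end{proof}

\begin{prop}
\label{prop:class-bound}
Every vertex of $Q_X$ has degree at most $\rk\Cl(X)$.
\end{prop}
\begin{proof}
Each neighbor $us_\beta$ of $u$ gives a fixed point lying on some component $D$ of $X\setminus\Omega_u$. By Lemma~\ref{lem:order}, the divisor $D$ determines the ray of $\beta^\vee$, and hence determines the neighbor. So there are at least $\deg(\bs u)$ components.

A relation among their classes is the divisor of a unit of $\C[X\cap\Omega_u]$. This ring is a nonnegatively graded domain with $\C$ in degree zero, since a cocharacter contracts $\Omega_u$ to $uB$. Its units are thus constant, and the components are linearly independent in $\Cl(X)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:degree}}
Let $X^\circ_{v,w}=(BwB/B)\cap(B^-vB/B)$. This is empty unless $v\preceq w$, in which case it is smooth and irreducible of dimension $\ell(w)-\ell(v)$. Its closure $X_{v,w}$ is normal and is the union of the $X^\circ_{x,z}$ over subintervals $[x,z]$; see \cite{Richardson,Brion}. Its fixed points are indexed by $[v,w]$, so $Q_{X_{v,w}}=Q_{v,w}$.

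We claim no novelty for the next lemma; see \cite{LP} for the Grassmannian analogue and \cite{AP} for related recent work. The proof uses the recursion of Deodhar \cite{Deodhar}.

\begin{lemma}
\label{lem:open}
The group $\Cl(X^\circ_{v,w})$ is torsion.
\end{lemma}
\begin{proof}
Induct on $\ell(w)$, the case $w=e$ being trivial. Choose $s\in S$ with $ws\prec w$, and write $\{v,vs\}=\{v^-,v^+\}$ with $v^-\prec v^+$. Let $\pi:G/B\to G/P_s$ be the $\mathbb P^1$-bundle attached to $s$, and let $U=\pi(BwB/B)\cap\pi(B^-vB/B)$. Over $U$, the cells $BwsB/B$ and $B^-v^+B/B$ cut out sections $\sigma$ and $\tau$. The complements of these sections are cut out by $BwB/B$ and $B^-v^-B/B$. Setting $U_0=\{\sigma=\tau\}$ and $U_1=U\setminus U_0$, we get
\[
U_0\cong X^\circ_{v^+,ws},\qquad U_1\cong X^\circ_{v^-,ws}\cong X^\circ_{v^+,w}.
\]
This settles the case $v=v^+$.

If $v=v^-$, then $X^\circ_{v,w}$ is the complement of both sections. Its open part over $U_1$ is a locally trivial $\C^*$-bundle, so the class group of this part is a quotient of the torsion group $\Cl(U_1)$. The rest is a $\C$-bundle over $U_0$, hence empty or irreducible. It is the zero set of the regular function $(\Delta_{v,\rho}/\Delta_{ws,\rho})\circ\sigma\circ\pi$, so its class is torsion. The excision sequence for class groups finishes the proof.
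\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The first inequality is Proposition~\ref{prop:class-bound}. For the second, note that the components of $X_{v,w}\setminus\Omega_v$ are the $X_{a,w}$ for atoms $a$, and those of $X_{v,w}\setminus\Omega_w$ are the $X_{v,c}$ for coatoms $c$. By Proposition~\ref{prop:atoms} there are $\deg(\bs v)+\deg(\bs w)$ of these divisors. Their union is the complement of $X^\circ_{v,w}$, so by Lemma~\ref{lem:open} they span $\Cl(X_{v,w})\otimes\mathbb Q$.

For each dominant $\lambda$, the divisor of $\Delta_{v,\lambda}/\Delta_{w,\lambda}$ is a relation among them. Write $a=vs_{\beta_a}$ with $\beta_a\in\Phi^+$. By Proposition~\ref{prop:atoms} and Lemma~\ref{lem:order}, the coefficient of $X_{a,w}$ in this relation is $k_a\langle\lambda,\beta_a^\vee\rangle$, where $k_a>0$ is independent of $\lambda$. The roots $v\beta_a$ are the edge directions at $\bs v$, so the $\beta_a^\vee$ span a space of dimension $\dim Q_{v,w}$. The relations therefore have rank at least $\dim Q_{v,w}$.
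\end{proof}

\begin{remark}
The class group of the Schubert variety $X_{e,w}$ has rank $\deg(\bs w)$, and its Picard group has rank $\dim Q_{e,w}$ \cite{Mathieu}. So in every type, $Q_{e,w}$ is simple if and only if $X_{e,w}$ is $\mathbb Q$-factorial. Proposition~\ref{prop:class-bound} explains why this one condition on divisors controls all vertices at once.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AP} D.~Anderson and S.~Payne, \emph{On Chow and Picard groups of Richardson varieties}, arXiv:2610.15161.
\bibitem{BJK} M.~Besson, S.~Jeralds, and J.~Kiers, \emph{Weight polytopes and saturation of Demazure characters}, Math. Ann. 388 (2024).
\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.
\bibitem{BEZ} A.~Bj\"orner, P.~Edelman, and G.~Ziegler, \emph{Hyperplane arrangements with a lattice of regions}, Discrete Comput. Geom. 5 (1990).
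\bibitem{BGS} L.~Bossinger, M.~Gorsky, and J.~Simental, \emph{Torus actions on compactified braid varieties and polytopality of subword complexes}, arXiv:2609.12414.
\bibitem{Brion} M.~Brion, \emph{Positivity in the Grothendieck group of complex flag varieties}, J. Algebra 258 (2002).
\bibitem{CDM} F.~Caselli, M.~D'Adderio, and M.~Marietti, \emph{Weak generalized lifting property, Bruhat intervals, and Coxeter matroids}, Int. Math. Res. Not. (2021).
\bibitem{Dehornoy} P.~Dehornoy, \emph{Complete positive group presentations}, J. Algebra 268 (2003).
\bibitem{Deodhar} V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings. I}, Invent. Math. 79 (1985).
\bibitem{Dyer} M.~Dyer, \emph{Bruhat intervals, polyhedral cones and Kazhdan--Lusztig--Stanley polynomials}, Math. Z. 215 (1994).
\bibitem{Gaetz} C.~Gaetz, \emph{One-skeleton posets of Bruhat interval polytopes}, arXiv:2208.13826.
\bibitem{GH} C.~Gaetz and P.~Hersh, \emph{Poset topology, moves, and Bruhat interval polytope lattices}, arXiv:2410.08076.
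\bibitem{GG} Y.~Gao and T.~Gui, \emph{Lattice Bruhat intervals are polytopal}, arXiv:2610.17798.
\bibitem{Garside} F.~A.~Garside, \emph{The braid group and other groups}, Quart. J. Math. 20 (1969).
\bibitem{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.
\bibitem{GS} I.~M.~Gelfand and V.~V.~Serganova, \emph{Combinatorial geometries and torus strata on homogeneous compact manifolds}, Russian Math. Surveys 42 (1987).
\bibitem{GKS} E.~Gorsky, S.~Kim, and M.~Sherman-Bennett, \emph{Unexpected toric Richardson varieties}, arXiv:2603.29260.
\bibitem{KW} Y.~Kodama and L.~Williams, \emph{The full Kostant--Toda hierarchy on the positive flag variety}, Comm. Math. Phys. 335 (2015).
\bibitem{LM} E.~Lee and M.~Masuda, \emph{Generic torus orbit closures in Schubert varieties}, J. Combin. Theory Ser. A 170 (2020).
\bibitem{LMP-toric} E.~Lee, M.~Masuda, and S.~Park, \emph{Toric Bruhat interval polytopes}, arXiv:1904.10187.
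\bibitem{LMP-survey} E.~Lee, M.~Masuda, and S.~Park, \emph{Torus orbit closures in the flag variety}, arXiv:2203.16750.
\bibitem{LMPS} E.~Lee, M.~Masuda, S.~Park, and J.~Song, \emph{Poincar\'e polynomials of generic torus orbit closures in Schubert varieties}, arXiv:2002.05855.
\bibitem{LP} J.~Levinson and K.~Purbhoo, \emph{Class groups of open Richardson varieties in the Grassmannian are trivial}, arXiv:1908.02925.
\bibitem{Mathieu} O.~Mathieu, \emph{Formules de caract\`eres pour les alg\`ebres de Kac--Moody g\'en\'erales}, Ast\'erisque 159--160 (1988).
\bibitem{Richardson} R.~W.~Richardson, \emph{Intersections of double cosets in algebraic groups}, Indag. Math. 3 (1992).
\bibitem{TW} E.~Tsukerman and L.~Williams, \emph{Bruhat interval polytopes}, Adv. Math. 285 (2015).
\end{thebibliography}
\end{document}
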